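\documentclass[a4paper,12pt]{article}
\usepackage[a4paper,margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\N}{\mathbb{N}}
\newcommand{\defeq}{\mathrel{\mathop:}=}
\newcommand{\defequiv}{\mathrel{\mathop:}\equiv}
\newcommand{\ul}[1]{\underline{#1}}
\newcommand{\lh}{\mathop{\mathrm{lh}}}
\newcommand{\pad}{{}^\frown o}
\newcommand{\AS}{\mathit{AS}}
\newcommand{\ASNIS}{\mathit{ASNIS}}
\newcommand{\IPP}{\mathsf{IPP}}
\newcommand{\FIPP}{\mathsf{FIPP}}
\newcommand{\CUB}{\mathsf{CUB}}
\newcommand{\SCUB}{\Sigma^0_0\text{-}\mathsf{CUB}}
\newcommand{\PCUB}{\Pi^0_1\text{-}\mathsf{CUB}}
\newcommand{\RCA}{\mathsf{RCA}}
\newcommand{\WKL}{\mathsf{WKL}}
\newcommand{\ACA}{\mathsf{ACA}}
\newcommand{\Ztwo}{\mathsf{Z}_2}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
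\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{One tree for Tao's ``finitary'' infinite pigeonhole principle and continuous uniform boundedness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Tao's essay on soft and hard analysis gave rise to two ``finitary'' forms $\FIPP_2$ and $\FIPP_3$ of the infinite pigeonhole principle $\IPP$. Gaspar and Kohlenbach proved them equivalent to $\IPP$ over $\WKL_0$ and $\ACA_0$, respectively. Their tool was a continuous uniform boundedness principle $\CUB$, three levels of which they matched with $\WKL_0$, $\ACA_0$ and $\Ztwo$.

We give a short proof of all these equivalences over the same base systems. The five implications that use compactness all come from one tree of finite words, with no functionals, associates or codes for continuous functions. We also show that $\FIPP_3$ is equivalent to $\ACA_0$ over $\RCA_0$, which answers a question of Gaspar and Kohlenbach.
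\end{abstract}

\section{Introduction}

The infinite pigeonhole principle $\IPP$ is one of the examples by which Tao \cite{Tao} explains how to turn a statement about infinite objects into a uniform statement about finite ones. A set function $F$ declares a finite set $E$ to be big if $|E|>F(E)$. Under a stability condition on $F$, every coloring of a long enough interval should then have a big set in one color.

Gaspar and Kohlenbach \cite{GK} refuted Tao's first formulation and studied two correct ones, their own $\FIPP_2$ and Tao's revised $\FIPP_3$, in reverse mathematics. They expressed the passage from the infinite to the finite as a schema $\CUB$ and determined its strength. The following theorem collects their main results.

\begin{theorem}[\cite{GK}] \label{main} \mbox{}
\begin{enumerate}
\item $\RCA_0$ proves $\FIPP_2\to\IPP$ and $\FIPP_3\to\IPP$.
\item $\RCA_0$ proves $\SCUB\leftrightarrow\WKL_0$ and $\PCUB\leftrightarrow\ACA_0$, and $\RCA$ proves $\CUB\leftrightarrow\Ztwo$.
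\item $\WKL_0$ (that is, $\RCA_0+\SCUB$) proves $\IPP\to\FIPP_2$, and $\ACA_0$ (that is, $\RCA_0+\PCUB$) proves $\IPP\to\FIPP_3$.
\end{enumerate}
\end{theorem}

Most of the work in \cite{GK} goes into the five implications that use compactness. To obtain $\PCUB$ and $\CUB$, the authors form a least witness functional, construct an associate for it, translate the associate into a code for a continuous function on a compact metric space, and quote a boundedness theorem for such codes. For $\SCUB$ they use a normal form and a separate tree argument. For $\FIPP_3$ they prove that $F$ has unique limits and is continuous at infinite sets, and then apply $\PCUB$. Pelupessy \cite{Pelupessy} later gave a direct tree argument that covers $\FIPP_2$, but he does not treat $\FIPP_3$ or $\CUB$.

Our proof rests on the observation that the least witness need never be computed. Only a bound on it is wanted, and the length of a node in a tree can serve as the candidate bound. If $P(s,z)$ says that the finite word $s$ is a counterexample to the bound $z$, we take a path through
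\[
T_P\defeq\{t:\exists s\supseteq t\ P(s,\lh t)\}.
\]
This does not depend on the logical form of $P$, which matters only for the existence of the set $T_P$. The five implications are obtained as follows.

\begin{center}
\begin{tabular}{lll}
system & conclusion & why $T_P$ exists\\ \hline
$\Ztwo$ & $\CUB$ & full comprehension\\
$\ACA_0$ & $\PCUB$ & arithmetical comprehension\\
$\ACA_0$ & $\IPP\to\FIPP_3$ & arithmetical comprehension\\
$\WKL_0$ & $\SCUB$ & the search for $s$ is bounded\\
$\WKL_0$ & $\IPP\to\FIPP_2$ & one can take $s=t$
\end{tabular}
\end{center}

The three points of theorem \ref{main} are proved in sections \ref{sec:toIPP}, \ref{sec:CUB} and \ref{sec:fromIPP}. Section \ref{sec:reversal} is not part of that proof. It shows that comprehension cannot be avoided in the third row of the table, so that $\WKL_0$ does not prove $\IPP\to\FIPP_3$. This was left open in \cite{GK}. Section \ref{sec:history} records which ingredients come from earlier work.

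\section{Definitions}

In this section we fix the notation and state the principles. The systems are those of \cite{Simpson}. In particular, $\RCA$ and $\Ztwo$ extend $\RCA_0$ by induction and by comprehension, respectively, for all formulas. Formulas in schemata may have parameters. In $\RCA_0$ we freely use the coding of finite objects, primitive recursion, minimization and $\Sigma^0_1$ bounding. Beyond that, the proof of theorem \ref{main} uses only two textbook facts.
\begin{itemize}
\item $\WKL_0$ proves that, for every $n$, each infinite tree of finite sequences with entries at most $n$ has a path \cite[lemma IV.1.4]{Simpson}.
\item Over $\RCA_0$, the system $\ACA_0$ is equivalent to $\Sigma^0_1$ comprehension and implies $\WKL_0$ \cite[lemma III.1.3 and theorem III.7.2]{Simpson}.
\end{itemize}

\begin{definition}
Let $[n]\defeq\{0,\ldots,n\}$. Given $n$, a \emph{coloring} is a function $f:\N\to[n]$ and a \emph{word} is a finite sequence over $[n]$. The letters $f,g$ range over colorings and $s,t$ over words. We write $\lh s$ for the length of $s$, $s\supseteq t$ if $s$ extends $t$, $\bar fz$ for $\langle f(0),\ldots,f(z-1)\rangle$, and $s\pad$ for the coloring that continues $s$ with zeros. The \emph{color classes} of $s$ are the sets $s^{-1}(c)=\{i<\lh s:s(i)=c\}$ with $c\le n$. Their subsets are the \emph{monochromatic sets} of $s$.
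\end{definition}

Words are identified with their codes, and $\lh s\le s$. A function is a set of pairs $(i,j)=(i+j)^2+i$. Finite sets are identified with their least codes, which makes the extensionality clause of \cite{GK} unnecessary.

\begin{definition}
Let $F$ map finite sets to numbers, and let $(E_m)$ range over sequences of finite sets.
\begin{enumerate}
\item $(E_m)$ \emph{weakly converges} to an infinite set $X$ if, for each $d$, we have $E_m\cap[d]=X\cap[d]$ for all large $m$.
\item $F\in\AS$ (\emph{asymptotically stable}) if $F(E_m)$ is eventually constant whenever $E_0\subseteq E_1\subseteq\cdots$ and $\bigcup_mE_m$ exists.
\item $F\in\ASNIS$ (\emph{asymptotically stable near infinite sets}) if $F(E_m)$ is eventually constant whenever $(E_m)$ weakly converges to some infinite set.
\item A word is \emph{$2$-bad} for $F$ if $|E|\le F(E)$ for all its monochromatic sets $E$. It is \emph{$3$-bad} for $F$ if this holds for all its color classes $E$.
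\end{enumerate}
\end{definition}

\begin{definition} \mbox{}
\begin{enumerate}
\item $\IPP$: for all $n$ and $f:\N\to[n]$, some $f^{-1}(c)$ is infinite.
\item $\FIPP_2$: for all $n$ and $F\in\AS$ there is a $k$ such that no word of length $k+1$ is $2$-bad for $F$.
\item $\FIPP_3$: for all $n$ and $F\in\ASNIS$ there is a $k$ such that no word of length $k+1$ is $3$-bad for $F$.
\end{enumerate}
\end{definition}

\begin{definition}
Let $A(f,\ul x)$ be a formula in which $n$ is not free, where $\ul x$ is a tuple of number variables. Given $n$, we call $A$ \emph{continuous} if
\[
\forall f\ \forall z\ \exists y\ \forall g\ \big[\bar fy=\bar gy\to\forall\ul x\le z\ \big(A(f,\ul x)\leftrightarrow A(g,\ul x)\big)\big].
\]
The schema $\CUB$ says that, for all $n$, if $A$ is continuous then
\[
\forall f\ \exists\ul x\ A(f,\ul x)\ \to\ \exists z\ \forall f\ \exists\ul x\le z\ A(f,\ul x).
\]
Allowing only formulas $A$ from a class $\Gamma$ gives $\Gamma\text{-}\CUB$.
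\end{definition}

To form $A(s\pad,\ul x)$, we replace each atom $u\in f$ by $(s,u)\in O$, where $O\defeq\{(s,u):u\in s\pad\}$. The set $O$ exists in $\RCA_0$, and the replacement adds no quantifiers.

\section{Technical lemmas}

In this section we prove two lemmas. The first contains our only appeal to compactness. The second is the familiar fact that a bounded formula reads a bounded part of $f$, and it is needed only for $\SCUB$.

\begin{lemma} \label{tree}
For each formula $P(s,z)$, $\WKL_0$ proves the following. Suppose that $P(s,z)$ implies $P(s,z')$ for all $z'\le z$, and that the set
\[
T_P\defeq\{t:\exists s\supseteq t\ P(s,\lh t)\}
\]
exists. If $\forall z\ \exists s\ [\lh s\ge z\wedge P(s,z)]$, then $\exists f\ \forall z\ \exists s\supseteq\bar fz\ P(s,z)$.
\end{lemma}

\begin{proof}
A witness $s$ for $t\in T_P$ is also a witness for each initial segment of $t$, so $T_P$ is a tree. If $\lh s\ge z$ and $P(s,z)$, then the first $z$ entries of $s$ form a node of $T_P$. So $T_P$ is infinite, and any path $f$ through it is as required.
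\end{proof}

\begin{lemma} \label{use}
For each $\Sigma^0_0$ formula $A(f,\ul x)$ there is a term $b(z)$, possibly containing number parameters of $A$, such that $\RCA_0$ proves: for $\ul x\le z$, the truth value of $A(f,\ul x)$ depends only on the first $b(z)$ values of $f$. In particular, $A$ is continuous.
\end{lemma}

\begin{proof}
The variable $f$ occurs only in atoms $u\in f$. In each such term $u$, replace the quantified variables by their bounds, innermost first, and then replace $\ul x$ by $z$. Let $b(z)$ be $1$ plus the sum of the resulting terms. Terms are monotone, so for $\ul x\le z$ the formula only asks whether numbers below $b(z)$ belong to $f$. Since $i\le(i,j)$, the first $b(z)$ values of $f$ determine the answers.
\end{proof}

\section{Proofs of $\FIPP_{2/3}\to\IPP$} \label{sec:toIPP}

In this section we prove point 1 of theorem \ref{main}, using the set function of \cite{GK}.

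\begin{theorem} \label{toIPP}
$\RCA_0$ proves $\FIPP_2\to\IPP$ and $\FIPP_3\to\IPP$.
\end{theorem}

\begin{proof}
Suppose that every $f^{-1}(c)$ is finite. Let $F(E)\defeq|E|$ if $f$ is constant on $E$, and $F(E)\defeq0$ otherwise. Every $\bar fz$ is both $2$-bad and $3$-bad, so it suffices to show that $F\in\AS$ and $F\in\ASNIS$.

An infinite set $X$ contains two points of different colors. If $(E_m)$ weakly converges to $X$, or is nested with union $X$, then eventually $E_m$ contains both points and $F(E_m)=0$. A nested sequence with finite union is itself eventually constant, by $\Sigma^0_1$ bounding.
\end{proof}

\section{The strength of continuous uniform boundedness} \label{sec:CUB}

In this section we prove point 2 of theorem \ref{main}.

\begin{theorem} \label{cub} \mbox{}
\begin{enumerate}
\item $\RCA_0$ proves $\SCUB\leftrightarrow\WKL_0$.
\item $\RCA_0$ proves $\PCUB\leftrightarrow\ACA_0$.
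\item $\RCA$ proves $\CUB\leftrightarrow\Ztwo$.
\end{enumerate}
\end{theorem}

\begin{proof}
`$\leftarrow$' in all three points:~Fix $n$ and a continuous $A$, and let
\[
P(s,z)\defequiv\forall\ul x\le z\ \neg A(s\pad,\ul x).
\]
This property is preserved when $z$ decreases. In points 2 and 3 the set $T_P$ exists by arithmetical and by full comprehension, respectively. In point 1, lemma \ref{use} lets us cut any witness $s$ for $t\in T_P$ down to length at most $\lh t+b(\lh t)$. So membership in $T_P$ is decided by a finite search, and $T_P$ exists by $\Delta^0_1$ comprehension.

Suppose that there is no uniform bound. Then for each $z$ there is a $g$ with $\forall\ul x\le z\ \neg A(g,\ul x)$, and continuity gives $P(\bar gy,z)$ for all large $y$. So lemma \ref{tree} applies and yields a coloring $f$. Given any $\ul x$, use continuity to choose $z\ge\ul x$ such that $A(\cdot,\ul x)$ has the same truth value at all colorings extending $\bar fz$. One of these is $s\pad$ for a word $s$ with $P(s,z)$, so that value is false. Hence $\forall\ul x\ \neg A(f,\ul x)$, and the premise of $\CUB$ fails.

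\smallskip
`$\to$' in point 1:~Let $n=1$ and let $U$ be a binary tree without a path. Let $A(f,x)$ say that $x$ is a word outside $U$ and an initial segment of $f$. This is the $\Sigma^0_0$ formula
\[
x\in V\wedge\forall i\le x\ \forall j\le1\ \big[(x,(i,j))\in W\to(i,j)\in f\big],
\]
where $V$ is the set of words outside $U$ and $W\defeq\{(s,(i,s(i))):i<\lh s\}$. It is continuous by lemma \ref{use}, and every $f$ has such an $x$. So $\SCUB$ gives a $z$ such that every $f$ has an initial segment $x\notin U$ with $\lh x\le x\le z$. Hence $U$ has no word of length $z$ and is finite.

\smallskip
`$\to$' in points 2 and 3:~Let $n=1$ and let $\theta(x,y)$ be a formula not containing $f$, which is $\Sigma^0_0$ in point 2 and arbitrary in point 3. It suffices to show that $R\defeq\{x:\exists y\ \theta(x,y)\}$ exists. The formula
\[
A(f,x,y)\defequiv\forall y'\ \big[\big(f(x)=0\wedge\theta(x,y)\big)\vee\big(f(x)=1\wedge\neg\theta(x,y')\big)\big]
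\]
is continuous, as it reads only $f(x)$, and in point 2 it is $\Pi^0_1$. Moreover, $\exists x,y\ A(f,x,y)$ says that $f$ is not the characteristic function of $R$. So if $R$ does not exist, we get a $z$ with $\forall f\ \exists x,y\le z\ A(f,x,y)$.

The finite set $D\defeq\{x\le z:\exists y\le z\ \theta(x,y)\}$ does exist. In point 2 this is $\Sigma^0_0$ comprehension. In point 3, induction on $m$ gives a binary word listing the first $m$ truth values of the formula defining $D$. Let $f$ be the characteristic function of $D$, and let $x,y\le z$. If $f(x)=0$, then $\theta(x,y)$ fails. If $f(x)=1$, then some $\theta(x,y')$ holds. Either way $A(f,x,y)$ fails, contrary to the choice of $z$.
\end{proof}

\begin{remark}
Point 1 also holds for $\Sigma^0_1\text{-}\CUB$: as in \cite{GK}, move the existentially quantified variables into the tuple $\ul x$.
\end{remark}

\section{Proofs of $\IPP\to\FIPP_{2/3}$ using the same tree} \label{sec:fromIPP}

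In this section we prove point 3 of theorem \ref{main}. The argument depends only on lemma \ref{tree}, and it applies the stability of $F$ to a single sequence.

\begin{theorem} \label{fromIPP} \mbox{}
\begin{enumerate}
\item $\WKL_0$ proves $\IPP\to\FIPP_2$.
\item $\ACA_0$ proves $\IPP\to\FIPP_3$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let ``bad'' mean $2$-bad in point 1 and $3$-bad in point 2. Suppose that the conclusion fails for $n$ and $F$, so that there are bad words of every positive length. The set of bad words exists by $\Delta^0_1$ comprehension. Let $P(s,z)$ say that $s$ is bad. In point 1, initial segments of bad words are bad, so $T_P$ is just the set of bad words. In point 2, $T_P$ exists by arithmetical comprehension.

Lemma \ref{tree} gives an $f$ such that each $\bar fz$ has a bad extension $s_z$. We take $s_z\defeq\bar fz$ in point 1, and the bad extension with least code in point 2. By $\IPP$, some $X\defeq f^{-1}(c)$ is infinite. The set $E_z\defeq s_z^{-1}(c)$ agrees with $X$ below $z$. So $(E_z)$ weakly converges to $X$, and in point 1 it is nested with union $X$. In both points, therefore, $F(E_z)$ is eventually constant. But $s_z$ is bad, so
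\[
F(E_z)\ge|E_z|\ge|\{i\in X:i<z\}|,
\]
and the right-hand side tends to infinity.
\end{proof}

This completes the proof of theorem \ref{main}. Theorems \ref{toIPP} and \ref{fromIPP} give in particular:

\begin{corollary}
$\WKL_0$ proves $\IPP\leftrightarrow\FIPP_2$, and $\ACA_0$ proves $\IPP\leftrightarrow\FIPP_3$.
\end{corollary}

\section{Proof of $\FIPP_3\leftrightarrow\ACA_0$} \label{sec:reversal}

The two halves of theorem \ref{fromIPP} need different systems because an initial segment of a $3$-bad word need not be $3$-bad. In this section we show that this difference cannot be removed. We let the bad words be approximations to a $\Sigma^0_1$ set, written so that either color class carries all the information.

\begin{theorem} \label{reversal}
$\RCA_0$ proves $\FIPP_3\leftrightarrow\ACA_0$.
\end{theorem}

\begin{proof}
`$\leftarrow$':~$\ACA_0$ proves $\IPP$ by arithmetical bounding, so theorem \ref{fromIPP} applies.

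`$\to$':~Let $\theta(x,y)$ be $\Sigma^0_0$. Define a binary word $s_k$ of length $k+1$ by putting, for $j\le1$ and $2x+j\le k$,
\[
s_k(2x+j)\defeq
\begin{cases}
j&\text{if }\exists y\le k\ \theta(x,y),\\
1-j&\text{otherwise.}
\end{cases}
\]
Let $F(E)\defeq|E|$ if $E$ is a color class of some $s_k$, and $F(E)\defeq0$ otherwise. A color class $E$ of $s_k$ meets every pair $\{2x,2x+1\}\subseteq[k]$, so $k\le2|E|$. This bounds the search for $k$, and $F$ exists.

Every $s_k$ is $3$-bad, so $\FIPP_3$ gives $F\notin\ASNIS$. Hence there is a sequence $(E_m)$, weakly converging to an infinite set $X$, with $F(E_m)\ne0$ for infinitely many $m$. As there are only two colors, we can fix $c\le1$ such that $E_m$ has the form $s_k^{-1}(c)$ for infinitely many $m$.

Given $x$, choose $d\in X$ larger than $2x+1$, and larger than some $y$ with $\theta(x,y)$ if there is one. Then choose $m$ and $k$ with $E_m=s_k^{-1}(c)$ and $E_m\cap[d]=X\cap[d]$. From $d\in E_m$ we get $k\ge d$, and so
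\[
2x+c\in X\ \leftrightarrow\ s_k(2x+c)=c\ \leftrightarrow\ \exists y\le k\ \theta(x,y)\ \leftrightarrow\ \exists y\ \theta(x,y).
\]
Thus $\{x:\exists y\ \theta(x,y)\}=\{x:2x+c\in X\}$ exists, which proves $\Sigma^0_1$ comprehension.
\end{proof}

\begin{corollary}
$\WKL_0$ does not prove $\IPP\to\FIPP_3$.
\end{corollary}

\begin{proof}
There is an $\omega$-model of $\WKL_0$ in which $\ACA_0$ fails \cite[section VIII.2]{Simpson}, and $\IPP$ holds in every $\omega$-model of $\RCA_0$.
\end{proof}

\section{Historical comments on the proofs} \label{sec:history}

Taking a path through a tree of finite counterexamples is the classical compactness argument. Quantifying over all finite extensions of a node is familiar from constructive reverse mathematics. Berger's c-bars \cite{Berger} are defined in this way, and Kawai \cite{Kawai} uses bars of this kind, with sequences padded by zeros, to pass from pointwise to uniform continuity. The associate in \cite{GK} also quantifies over finite extensions, in order to test whether the least witness is constant above a node. The tree $T_P$ tests only whether the length of the node bounds a witness throughout. This is what lets K\"onig's lemma be applied at once, and in the same way at all three levels of $\CUB$.

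Taken alone, point 1 of theorem \ref{fromIPP} is the one-dimensional case of Pelupessy's argument \cite{Pelupessy}, and we claim no gain there. Point 2 follows the route by sequential compactness that is mentioned in the introduction of \cite{GK}, with lemma \ref{tree} in place of the Bolzano--Weierstra\ss{} theorem, so that one proof serves for both points.

Lemma \ref{use} is folklore, and a version of it appears in \cite{GK}. Theorem \ref{toIPP} and the left-to-right implications of theorem \ref{cub} use the ideas of \cite{GK}, except that the argument given there for $\PCUB$ is made to serve for full $\CUB$ as well. We know of no earlier source for theorem \ref{reversal}.

\end{document}
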